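\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\de}{\partial}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\id}{{\rm Id}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\div}{{\rm div}\,}
\renewcommand{\d}{\mathrm{d}}

\title{On the vanishing viscosity criterion for the compressible isentropic Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which solutions of the compressible isentropic Euler system are selected by the vanishing viscosity method when the viscosity may vary in space and time. A bounded solution without vacuum on the three-dimensional torus satisfies the entropy inequality if and only if it is a strong limit of smooth solutions of the unforced Navier--Stokes system with Newtonian stress and positive viscosity tending to zero uniformly. Moreover, a single sequence of Navier--Stokes initial data serves for all admissible solutions with given data and bounds. In particular, the nonstandard periodic solutions of the Riemann problem constructed by Chiodaroli and Kreml \cite{CK} are vanishing viscosity limits. The case of constant viscosity remains open.
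\end{abstract}

\section{Introduction}

We study the compressible isentropic Euler system
\begin{equation}\label{eq:Euler}
\left\{\begin{array}{l}
\de_t\rho+\div(\rho v)=0\\
\de_t(\rho v)+\div(\rho v\otimes v)+\nabla p(\rho)=0\\
(\rho,v)(\cdot,0)=(\rho^0,v^0)
\end{array}\right.
\end{equation}
on $Q_T=\T\times[0,T]$, where $\T=(\R/2\pi\Z)^3$ and $T<\infty$. The pressure is any smooth function with $p'>0$ on $(0,\infty)$, for instance $p(\rho)=\rho^\gamma$ with $\gamma\ge1$. The data are bounded and $\inf\rho^0>0$. With $m=\rho v$ and $\rho P'(\rho)-P(\rho)=p(\rho)$, the momentum flux, the energy and the energy flux are
\[
\Pi=\frac{m\otimes m}{\rho}+p(\rho)\id,\qquad E=\frac{|m|^2}{2\rho}+P(\rho),\qquad F=(E+p(\rho))\frac m\rho .
\]
A weak solution is \emph{admissible} if it satisfies the entropy inequality
\begin{equation}\label{eq:entropy}
\de_tE+\div F\le0 .
\end{equation}

In more than one dimension \eqref{eq:entropy} does not imply uniqueness. This was discovered by De Lellis and Sz\'ekelyhidi \cite{DLS}, and it happens even for classical Riemann data \cite{CDK}. Chiodaroli and Kreml \cite{CK} proved non-uniqueness for all Riemann data which generate two shocks. They also showed that Dafermos' entropy rate criterion \cite{Da1} may reject the self-similar solution, because some of the nonstandard solutions dissipate more energy. Later the local maximal dissipation and least action criteria were found to have similar defects \cite{Ma,MP}. These results draw attention to the criterion from which \eqref{eq:entropy} originates.

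\subsection{Vanishing viscosity admissibility criterion}

Let $Dv$ be the symmetric part of $\nabla v$. Fix arbitrary shear and bulk coefficients $\mu,\zeta>0$ and put, for symmetric $X$,
\[
\A X=2\mu\Big(X-\tfrac13({\rm tr}\,X)\id\Big)+\zeta({\rm tr}\,X)\id .
\]
A Newtonian fluid with viscosity $\nu=\nu(x,t)>0$ obeys the Navier--Stokes system
\begin{equation}\label{eq:NS}
\left\{\begin{array}{l}
\de_t\rho+\div(\rho v)=0\\
\de_t(\rho v)+\div(\rho v\otimes v)+\nabla p(\rho)=\div(\nu\A Dv).
\end{array}\right.
\end{equation}

\begin{definition}[Vanishing viscosity limit]\label{d:vv}
A pair $(\rho,v)$ is a \emph{vanishing viscosity limit} with data $(\rho^0,v^0)$ if there are smooth functions $\nu_n>0$ on $Q_T$, and smooth solutions $(\rho_n,v_n)$ of \eqref{eq:NS} on $Q_T$ with $\nu=\nu_n$, such that
\begin{itemize}
\item[(i)] $\nu_n\to0$ uniformly;
\item[(ii)] $\rho_n$, $1/\rho_n$ and $v_n$ are uniformly bounded;
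\item[(iii)] $(\rho_n,v_n)\to(\rho,v)$ in $L^1(Q_T)$ and $(\rho_n,v_n)(\cdot,0)\to(\rho^0,v^0)$ in $L^1(\T)$.
\end{itemize}
\end{definition}

By the classical argument of Lax \cite{Lax}, every such limit is admissible. One hopes that the converse fails, and that viscosity excludes the solutions produced by convex integration. In one dimension the viscosity method does lead to uniqueness theorems, see \cite{BB,KV}. In two dimensions, Chen, Cheng, Vasseur and Wang \cite{CCVW} recently proposed the inviscid limit as a selection principle and proved a uniqueness and stability theorem for planar shocks in this sense.

The closest results in the opposite direction concern incompressible fluids with constant viscosity. Buckmaster and Vicol \cite{BV} obtained every H\"older continuous Euler flow as a limit of weak Navier--Stokes solutions, but these are not Leray solutions. Albritton, Colombo and Mescolini \cite{ACM} obtained non-unique inviscid limits in the presence of an external force. We know of no result in which a convex integration solution of \eqref{eq:Euler} is a limit of classical, unforced, viscous flows.

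Our main result is the converse of Lax's theorem.

\begin{theorem}\label{t:main}
A bounded pair $(\rho,v)$ with $\inf\rho>0$ is an admissible weak solution of \eqref{eq:Euler} if and only if it is a vanishing viscosity limit with data $(\rho^0,v^0)$.
\end{theorem}

The limit can be chosen through the viscosity alone. Let $K\ge1$ be such that the data satisfy
\begin{equation}\label{eq:K}
K^{-1}\le\rho\le K,\qquad|v|\le K,
\end{equation}
and let $\mathcal A_K$ be the set of admissible solutions of \eqref{eq:Euler} satisfying \eqref{eq:K}.

\begin{theorem}\label{t:data}
There is a sequence of smooth data $(\rho^0_n,v^0_n)$ such that every $(\rho,v)\in\mathcal A_K$ is a vanishing viscosity limit with $(\rho_n,v_n)(\cdot,0)=(\rho^0_n,v^0_n)$.
\end{theorem}

Two-dimensional periodic solutions are included as solutions independent of $x_3$. Theorem \ref{t:data} therefore applies to the periodic Riemann problems of \cite[Section 6]{CK}, before the first interaction of waves. From the same initial data, solutions of \eqref{eq:NS} converge either to the self-similar solution or to any prescribed nonstandard solution in $\mathcal A_K$, according to the choice of $\nu_n$. For $1\le\gamma<3$ this includes the solutions which dissipate more energy than the self-similar one. We stress that $\nu_n$ depends on the prescribed limit and oscillates rapidly. We do not decide what happens for constant $\nu_n$.

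The proof starts from a mollified solution and its local energy balance, as in \cite{CET,DR}. Its stress is small, but the work of this stress has no sign, so no viscosity can produce it. We correct the sign at every point by two fast plane waves, which store and transport the unresolved energy. Adding waves to cancel errors is the basic step of convex integration \cite{DLS}, and an energy flux error is treated in this way in \cite{Is,GK,Ma}. Here only two steps are made, and the stress is not removed. We then produce the stress with a scalar viscosity concentrated on thin fibres. The idea that isotropic media of high contrast can imitate very general anisotropic ones comes from Milton and Cherkaev \cite{MC} and from Camar-Eddine and Seppecher \cite{CS}. We use classical laminates and two-scale expansions \cite{BLP,FM}, and give the proofs in the form we need.

In Section \ref{s:sub} we introduce subsolutions and construct them from admissible solutions. Section \ref{s:waves} turns a subsolution into a flow with a pointwise dissipative stress. Section \ref{s:visc} approximates such a flow by solutions of \eqref{eq:NS}. Both theorems are proved in Section \ref{s:proof}, and Section \ref{s:rem} contains concluding remarks.

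\section{Subsolutions}\label{s:sub}

We write $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $|X|^2=X:X$, and we denote the standard basis by $\ee_1,\ee_2,\ee_3$. In this section and the next, $C$ denotes constants which depend only on $K$ and $p$.

\begin{definition}[Admissible weak solution]
A bounded pair $(\rho,v)$ with $\inf\rho>0$ is an \emph{admissible weak solution} of \eqref{eq:Euler} if, for all test functions $\psi$, $\phi$ and $\varphi\ge0$ in $C^\infty_c(\T\times[0,T))$,
\begin{align*}
&\int_{Q_T}(\rho\,\de_t\psi+m\cdot\nabla\psi)+\int_{\T}\rho^0\psi(\cdot,0)=0,\\
&\int_{Q_T}(m\cdot\de_t\phi+\Pi:\nabla\phi)+\int_{\T}m^0\cdot\phi(\cdot,0)=0,\\
&\int_{Q_T}(E\,\de_t\varphi+F\cdot\nabla\varphi)+\int_{\T}E(\rho^0,m^0)\varphi(\cdot,0)\ge0 .
\end{align*}
\end{definition}

\begin{definition}[Flow and subsolution]
A \emph{flow} is a smooth triple $(\rho,v,S)$ on $Q_T$, with $\rho>0$ and $S$ symmetric, such that
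\[
\de_t\rho+\div(\rho v)=0,\qquad\de_t(\rho v)+\div(\rho v\otimes v)+\nabla p(\rho)=\div S .
\]
A \emph{subsolution} $(\rho,v,S,e,q)$ is a flow together with a smooth function $e>0$ and a smooth vector field $q$. Its \emph{dissipation} is
\[
\D=S:\nabla v-\de_te-\div q .
\]
\end{definition}

One should think of $e$ as unresolved energy and of $q$ as its flux. Every flow satisfies
\begin{equation}\label{eq:energy}
S:\nabla v=-\de_tE-\div(F-Sv).
\end{equation}

\begin{proposition}\label{p:moll}
There is $C_0=C_0(K,p)$ with the following property. Let $\Lambda\ge1$, $\kappa>0$ and finitely many solutions in $\mathcal A_K$ be given. To each of these solutions $(\rho,v)$ we can associate a subsolution $(\bar\rho,\bar v,S,e,q)$ such that
\begin{gather}
(2K)^{-1}\le\bar\rho\le2K,\quad|\bar v|\le2K,\quad e\le C_0,\quad|S|+|q|\le C_0e,\quad\D\ge\Lambda e,\label{eq:sub}\\
\|(\bar\rho-\rho,\bar v-v,e)\|_{L^1(Q_T)}+\|(\bar\rho(\cdot,0)-\rho^0,\bar v(\cdot,0)-v^0,e(\cdot,0))\|_{L^1(\T)}\le\kappa,\label{eq:close}
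\end{gather}
and all these subsolutions coincide for $t$ near $0$.
\end{proposition}

\begin{proof}
Put $Y=(\rho,m,\Pi,E,F)$, and let $Y^0$ be the same vector computed from the data. Let $\mathcal H$ be the convex hull of all values of $Y$ allowed by \eqref{eq:K}. For a point $\bar Y=(\bar\rho,\bar m,\bar\Pi,\bar E,\bar F)$ near $\mathcal H$ define
\[
k=\bar E-E(\bar\rho,\bar m),\qquad R=\bar\Pi-\Pi(\bar\rho,\bar m),\qquad G=\bar F-F(\bar\rho,\bar m).
\]
The set \eqref{eq:K} is compact and convex in the variables $(\rho,m)$, and $E$ is uniformly convex on it. Taylor's formula at the barycentre thus gives
\begin{equation}\label{eq:hull}
0\le k\le C,\qquad|R|+|G|\le Ck\qquad\text{on }\mathcal H .
\end{equation}

Let $Y_\varepsilon$ be the mollification of $Y$ in $x$ at scale $\varepsilon$. We extend it to $t<0$ by $\Pi_\varepsilon=\Pi^0_\varepsilon$, $F_\varepsilon=F^0_\varepsilon$ and
\[
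m_\varepsilon=m^0_\varepsilon-t\,\div\Pi^0_\varepsilon,\quad
\rho_\varepsilon=\rho^0_\varepsilon-t\,\div m^0_\varepsilon+\tfrac{t^2}2\div\div\Pi^0_\varepsilon,\quad
E_\varepsilon=E^0_\varepsilon-t\,\div F^0_\varepsilon .
\]
Then we convolve in $t$ with a smooth probability density supported in $[2\sigma,3\sigma]$. The result $\bar Y$ is smooth on $Q_T$, depends only on the data for $t\le2\sigma$, and satisfies
\begin{equation}\label{eq:lin}
\de_t\bar\rho+\div\bar m=0,\qquad\de_t\bar m+\div\bar\Pi=0,\qquad\de_t\bar E+\div\bar F\le0 .
\end{equation}
Let $\varepsilon\to0$, with $\sigma$ small enough in terms of $\varepsilon$. Then $\bar Y\to Y$ in $L^6(Q_T)$, $\bar Y(\cdot,0)\to Y^0$ in $L^6(\T)$, and ${\rm dist}(\bar Y,\mathcal H)\to0$ uniformly. In particular $k\to0$ in $L^6(Q_T)$ and $k(\cdot,0)\to0$ in $L^6(\T)$.

Let $h$ solve $-\de_th-\Delta h=\Lambda k$ with $h(\cdot,T)=0$. The heat kernel and its gradient belong to $L^{6/5}(Q_T)$, so $h$ and $\nabla h$ tend to zero uniformly. Given $\alpha\in(0,1]$, we may therefore choose $\varepsilon$ and $\sigma\le\alpha/\Lambda$, the same for all the given solutions, so that
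\[
-\alpha\le k\le C,\qquad|R|+|G|\le C(k+2\alpha),\qquad|h|+|\nabla h|\le\alpha .
\]
Let $\chi(t)$ be smooth and nondecreasing, equal to $0$ for $t\le\sigma$ and to $1$ for $t\ge2\sigma$. With $C$ as in the last display, define $e_0(t)$ by
\[
-e_0'=2\Lambda e_0+\alpha\chi'+C\Lambda(1-\chi),\qquad e_0(T)=3\alpha .
\]
Then $3\alpha\le e_0\le(4+2C)\alpha\exp(2\Lambda T)$. We set
\[
\bar v=\bar m/\bar\rho,\qquad S=-R,\qquad e=k+\chi h+e_0,\qquad q=G-R\bar v+\chi\nabla h .
\]
By \eqref{eq:lin}, $(\bar\rho,\bar v,S)$ is a flow. We have $\alpha\le k+2\alpha\le e\le k+2e_0$, hence $|S|+|q|\le Ce$. By \eqref{eq:energy} and \eqref{eq:lin},
\[
\D=-\de_t\bar E-\div\bar F+\chi\Lambda k-\chi'h-e_0'\ge\Lambda(k+2e_0)\ge\Lambda e .
\]
The remaining bounds follow by taking first $\alpha$ and then $\varepsilon,\sigma$ small. For $t\le\sigma$ the subsolution depends only on the data.
\end{proof}

\section{Flows with a dissipative stress}\label{s:waves}

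A \emph{profile} is a smooth function $f(x,t,\theta)$ which is $2\pi$-periodic in $\theta$. Its mean in $\theta$ is $\av f$. If $\av f=0$, then $\de_\theta^{-1}f$ is its primitive with zero mean. Given an index $i$, a speed $c\in\R$ and an integer $N\geq1$, we write
\[
[f](x,t)=f\big(x,t,N(x_i-ct)\big).
\]
The constants in $O(N^{-1})$ may depend on the flow and on the profiles, but not on $N$.

\subsection{Plane waves}

Let $(\rho,v,S)$ be a flow. Let $W\perp\ee_i$ be a vector profile and $s$ a scalar profile, both with zero mean. We define
\begin{equation}\label{eq:wave}
\begin{gathered}
u=N^{-3}{\rm curl}\,[\de_\theta^{-3}(\rho W\times\ee_i)],\qquad\varphi=N^{-2}[\de_\theta^{-2}s],\qquad\tilde v=v+\rho^{-1}\Delta u,\\
\tilde S=S+\rho(\tilde v\otimes\tilde v-v\otimes v)+2\de_tDu+\Delta\varphi\,\id-\nabla^2\varphi .
\end{gathered}
\end{equation}
These are polynomials in $N^{-1}$ with coefficients of the form $[f]$. Each such $f$ depends polynomially on $W$, $s$, their derivatives and their $\theta$-primitives.

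\begin{lemma}\label{l:wave}
The triple $(\rho,\tilde v,\tilde S)$ is a flow. We have $\tilde v=v+[W]+O(N^{-1})$ and $\tilde S=[S_0]+O(N^{-1})$, where
\begin{equation}\label{eq:S0}
S_0=S+2\rho(v-c\ee_i)\odot W+\rho W\otimes W+s(\id-\ee_i\otimes\ee_i).
\end{equation}
Moreover, for a profile $d$,
\begin{equation}\label{eq:work}
\tilde S:\nabla\tilde v=N[\de_\theta\pi]+[d]+O(N^{-1}),\qquad\pi=W\cdot S\ee_i+\tfrac12\rho(v_i-c)|W|^2,
\end{equation}
and $\av d=S:\nabla v-\de_te_W-\div q_W$, where $e_W=\frac12\rho\av{|W|^2}$ and
\begin{equation}\label{eq:qW}
q_W=e_W(2c\ee_i-v)-\rho\av{W\otimes W}v-\tfrac12\rho\av{|W|^2W}-\av{sW}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\div u=0$, we have $\div\Delta u=0$ and $\div(2Du)=\Delta u$. The tensor $\Delta\varphi\,\id-\nabla^2\varphi$ is divergence free. Hence $(\rho,\tilde v,\tilde S)$ is a flow.

The leading term of $u$ is $N^{-2}[\de_\theta^{-2}(\rho W)]$, which gives the leading terms of $\tilde v$ and $\tilde S$. The coefficient of $N$ in $\tilde S:\nabla\tilde v$ is $S_0\ee_i\cdot\de_\theta W$, and $S_0\ee_i=S\ee_i+\rho(v_i-c)W$. This proves \eqref{eq:work}.

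To find $\av d$, shift the phase by a constant, average \eqref{eq:energy} for the new flow over this constant, and let $N\to\infty$. In the limit $E$ is replaced by $E+e_W$, while $F$ and $Sv$ are replaced by
\[
F+e_Wv+\rho\av{W\otimes W}v+\tfrac12\rho\av{|W|^2W}\quad\text{and}\quad Sv+\rho\av{W\otimes W}v+\av{S_0W}.
\]
By \eqref{eq:S0},
\[
\av{S_0W}=2e_W(v-c\ee_i)+\rho\av{W\otimes W}v+\rho\av{|W|^2W}+\av{sW}.
\]
Thus $F-Sv$ is replaced by $F-Sv+q_W$, and \eqref{eq:energy} for the old flow gives the formula for $\av d$.
\end{proof}

The profile $s$ allows us to prescribe the part of $q_W$ orthogonal to $\ee_i$. The component along $\ee_i$ is always $e_W(2c-v_i)$. This is why two waves are needed.

\subsection{Removal of the unresolved energy}

A \emph{pure shear} is a matrix $a\odot b$ with $a,b\ne0$ and $a\perp b$.

\begin{proposition}\label{p:diss}
Let $(\rho,v,S,e,q)$ be a subsolution satisfying the bounds \eqref{eq:sub}. Then there is a flow $(\rho,V,\Sigma)$ such that
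\begin{equation}\label{eq:diss}
|V-v|\le C\sqrt e,\qquad\Sigma:DV>0,\qquad|\Sigma|^2\le\frac C\Lambda\,\Sigma:DV,
\end{equation}
and $DV/|DV|$ is everywhere as close to the set of pure shears as we wish. If finitely many subsolutions coincide near $t=0$, the corresponding flows can be chosen to coincide near $t=0$.
\end{proposition}

\begin{proof}
Put $c_*=2K+\sqrt{2KC_0}+2$. Since $e$ has a positive minimum, every error $O(N^{-1})$ is smaller than any given multiple of $e$ when $N$ is large.

\emph{Step 1: a wave in the direction $\ee_1$.} We apply Lemma \ref{l:wave} with $i=1$, $c=0$ and
\[
W=\sqrt{e/\rho}\,(\cos\theta\,\ee_2+\sin\theta\,\ee_3),\qquad s=\ell W_3 .
\]
Then $e_W=e/2$ and $\av{sW}=\ell e\,\ee_3/(2\rho)$. We choose the smooth function $\ell(x,t)$ so that
\[
(q_W)_3=q_3-\tfrac12e(2c_*-v_3).
\]
By \eqref{eq:sub} and \eqref{eq:qW}, $|\ell|\le C$ and $|q_W|\le Ce$. Since $|W|$ does not depend on $\theta$, we have $\de_\theta\pi=\de_\theta\pi_0$ with $\pi_0=W\cdot S\ee_1$. Define the profile
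\[
g=\de_\theta^{-1}\Big(d-\av d-\de_{x_1}\pi_0+\tfrac12\de_{x_3}(eW_3)\Big),
\]
and set $\tilde e=e/2$ and
\[
\tilde q=\Big((q-q_W)_1+[\pi_0]+N^{-1}[g],\ \ (q-q_W)_2,\ \ \tilde e(2c_*-\tilde v_3)\Big).
\]
The third component equals $(q-q_W)_3-\frac12e(\tilde v_3-v_3)$, and the phase does not depend on $x_3$. Hence
\[
\div\tilde q=\div(q-q_W)+N[\de_\theta\pi]+[d]-\av d+O(N^{-1}).
\]
By Lemma \ref{l:wave}, the dissipation of $(\rho,\tilde v,\tilde S,\tilde e,\tilde q)$ is $\tilde\D=\D+O(N^{-1})$. We fix $N$ so large that
\begin{equation}\label{eq:step1}
|\tilde v-v|+|\tilde S|\le C\sqrt e,\qquad|\tilde q|\le Ce,\qquad c_*-\tilde v_3\ge1,\qquad\tilde\D\ge\tfrac12\Lambda e .
\end{equation}

\emph{Step 2: a wave in the direction $\ee_3$.} We apply Lemma \ref{l:wave} to $(\rho,\tilde v,\tilde S)$ with $i=3$, $c=c_*$ and a new $N$. Identify the plane $\ee_3^\perp$ with $\mathbb C$, the dot still denoting the real scalar product. Put
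\[
j=\rho(\tilde v_3-c_*),\qquad b=(\tilde S_{13},\tilde S_{23}),\qquad a=\Big(\frac{2\tilde e}\rho+\frac{|b|^2}{j^2}\Big)^{1/2},\qquad z=\frac b{ja}.
\]
By \eqref{eq:step1} these are smooth, $C^{-1}\le|j|\le C$, $0<a\le C\sqrt e$ and $|z|<1$. We take
\[
W=a(\omega-z),\qquad\omega=\frac{\exp({\rm i}\theta)+z}{1+\bar z\exp({\rm i}\theta)} .
\]
The map $\theta\mapsto\omega$ is a diffeomorphism onto the unit circle, and $\omega-z$ has only positive Fourier modes. Therefore $\av W=0$, $\de_\theta W\ne0$ and $|W|\le C\sqrt e$. Furthermore $\av{|W|^2}=a^2(1-|z|^2)$, so that $e_W=\tilde e$, and $\av{W\otimes W}$ is $\tilde e/\rho$ times the identity of $\ee_3^\perp$.

The key identity is $b+jW=ja\omega$. It shows that
\[
\pi=b\cdot W+\tfrac12j|W|^2=\frac{j^2a^2-|b|^2}{2j}
\]
does not depend on $\theta$, so the term of order $N$ in \eqref{eq:work} vanishes.

Next take $s=\ell\cdot W$ with $\ell(x,t)\in\ee_3^\perp$, so that $\av{sW}=\tilde e\ell/\rho$. By Step 1 the third components of $q_W$ and $\tilde q$ agree. We choose $\ell$ so that the other two agree as well. Then $|\ell|\le C$, $|S_0|\le C\sqrt e$ and $\av d=\tilde\D$.

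It remains to remove the oscillating part of $d$. Put
\[
g=-\frac{\de_\theta^{-1}(d-\av d)}{ja},\qquad W^1=g\,\omega+(y\cdot\omega^\perp)\,\omega^\perp,
\]
where $y(x,t)\in\ee_3^\perp$ solves $\av{\omega^\perp\otimes\omega^\perp}y=-\av{g\omega}$. This matrix is positive definite on $\ee_3^\perp$, because $\omega$ covers the circle. Then $\av{W^1}=0$ and $\de_\theta\big((b+jW)\cdot W^1\big)=\av d-d$.

Let $(\rho,V,\Sigma)$ be the flow \eqref{eq:wave} built from the profiles $W+N^{-1}W^1$ and $s$. Replacing $W$ by $W+N^{-1}W^1$ changes $d$ by $O(N^{-1})$ and changes $\pi$ by $N^{-1}(b+jW)\cdot W^1+O(N^{-2})$. Thus
\begin{gather*}
\Sigma:DV=\tilde\D+O(N^{-1}),\qquad\Sigma=[S_0]+O(N^{-1}),\\
V=\tilde v+[W]+O(N^{-1}),\qquad DV=N[\de_\theta W\odot\ee_3]+O(1).
\end{gather*}
For large $N$ we get $\Sigma:DV\ge\Lambda e/4$ and $|\Sigma|+|V-v|\le C\sqrt e$, which gives \eqref{eq:diss}. Also, $\de_\theta W\odot\ee_3$ is a pure shear at every point.

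All the formulas above are local in $(x,t)$. The last assertion follows by using the same two frequencies for all the given subsolutions.
\end{proof}

\section{Oscillating viscosities}\label{s:visc}

A \emph{viscosity tensor} is a smooth field $\B$ of symmetric positive definite linear maps on the space of symmetric matrices. We write $({\rm NS}_\B)$ for the system \eqref{eq:NS} with $\B$ in place of $\nu\A$. The \emph{residuals} of a pair $(r,U)$ are
\[
g=\de_tr+\div(rU),\qquad f=r(\de_tU+U\cdot\nabla U)+\nabla p(r)-\div(\B DU).
\]
We use the classical local theory of hyperbolic--parabolic systems \cite{Na,VH}. Smooth data with positive density generate a unique smooth solution of $({\rm NS}_\B)$, which can be continued as long as its $H^3$ norm is bounded and its density stays away from zero. The linearization at a smooth pair, with a smooth source and zero data, has a unique smooth solution on $Q_T$.

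\subsection{Stability}

For $\eta\in(0,1]$ put $Z=\eta\nabla_x$ and $\|u\|_\eta^2=\sum_{|\alpha|\le3}\|Z^\alpha u\|^2_{L^2(\T)}$.

\begin{lemma}\label{l:stab}
For every $L$ there is $C_L$, independent of $\eta$, with the following property. Let $(r,U)$ be smooth, with $L^{-1}\le r\le L$ and $|U|\le L$, and let $\B\ge L^{-1}$. Assume that $Z^\alpha\B$ and $Z^\alpha\nabla_{x,t}(r,U)$ are bounded by $L$ for $|\alpha|\le3$, and that
\[
\epsilon:=\sup_t\|(g,f)\|_\eta\le\eta^{5/2}/C_L .
\]
Then the solution $(\rho,v)$ of $({\rm NS}_\B)$ with data $(r,U)(\cdot,0)$ is smooth on $Q_T$, and $|\rho-r|+|v-U|\le C_L\eta^{-3/2}\epsilon$.
\end{lemma}

\begin{proof}
Here $C$ and $c$ depend on $L$, $T$ and $p$. The differences $\varrho=\rho-r$ and $w=v-U$ satisfy
\begin{align*}
\de_t\varrho+v\cdot\nabla\varrho&=-\rho\,\div w-\varrho\,\div U-w\cdot\nabla r-g,\\
\de_tw+v\cdot\nabla w&=\rho^{-1}\div\Theta-w\cdot\nabla U-\rho^{-1}\big(\varrho(\de_tU+U\cdot\nabla U)+f\big),
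\end{align*}
where $\Theta=\B Dw-(p(\rho)-p(r))\id$. After rescaling, the Sobolev inequalities give
\[
\|u\|_{L^\infty}+\|Zu\|_{L^\infty}\le C\eta^{-3/2}\|u\|_\eta,\qquad\|Z^\alpha u\,Z^\beta u'\|_{L^2}\le C\eta^{-3/2}\|u\|_\eta\|u'\|_\eta
\]
for $|\alpha|,|\beta|\le3$ and $|\alpha|+|\beta|\le4$.

Put $H=\|(\varrho,w)\|_\eta$, and consider the maximal initial time interval on which $H\le c\eta^{5/2}$. If $c$ is small, then on this interval $|\varrho|\le(2L)^{-1}$, and $v$, $\nabla v$ and $\nabla\rho$ are bounded. If $a$ is a smooth function of $(\rho,v)$, then $\|a(\rho,v)-a(r,U)\|_\eta\le CH$. Leibniz' rule and the inequalities above therefore yield, for $|\alpha|\le3$,
\[
\|au\|_\eta\le C\|u\|_\eta,\qquad\|Z^\alpha(a\nabla u)-a\nabla Z^\alpha u\|_{L^2}\le C\|u\|_\eta .
\]
In particular $\|\Theta\|_\eta\le C(H+\|\nabla w\|_\eta)$, and
\[
\|Z^\alpha\Theta-\B DZ^\alpha w\|_{L^2}\le CH+C\sum_{|\beta|<|\alpha|}\|\nabla Z^\beta w\|_{L^2}.
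\]
Apply $Z^\alpha$ to the two equations, multiply by $Z^\alpha\varrho$ and $Z^\alpha w$, and integrate by parts. Using Korn's inequality $\|\nabla u\|^2_{L^2}\le2\|Du\|_{L^2}^2$, we obtain
\[
\frac\d{\d t}\|Z^\alpha(\varrho,w)\|^2_{L^2}+c\|\nabla Z^\alpha w\|^2_{L^2}\le C\sum_{|\beta|<|\alpha|}\|\nabla Z^\beta w\|^2_{L^2}+CH\big(H+\epsilon+\|\nabla w\|_\eta\big).
\]
We sum these inequalities with weights $\lambda^{|\alpha|}$, where $\lambda>0$ is so small that the sum on the right is absorbed. Young's and Gronwall's inequalities then give $H\le C\epsilon$. If $C_L$ is large, this is less than $c\eta^{5/2}/2$. Hence the solution and the estimate extend to $[0,T]$.
\end{proof}

\subsection{Oscillations in time and laminates}

\begin{lemma}\label{l:time}
Let $\B(x,t,\vartheta)$ be a viscosity tensor, $1$-periodic in $\vartheta$, with mean $\bar\B$. Let $(r,U)$ be a smooth solution of $({\rm NS}_{\bar\B})$ on $Q_T$. For small $\tau$, the solution with the same data and the tensor $\B(x,t,t/\tau)$ is smooth on $Q_T$, and it converges uniformly to $(r,U)$ as $\tau\to0$.
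\end{lemma}

\begin{proof}
Put
\[
U^\tau=U+\frac\tau r\int_0^{t/\tau}\div_x\big((\B(x,t,\vartheta)-\bar\B)DU\big)\,\d\vartheta .
\]
The integral is periodic in its upper limit. Hence $\nabla_{x,t}U^\tau$ is bounded and the residuals of $(r,U^\tau)$ are $O(\tau)$, in both cases together with all $x$-derivatives. Apply Lemma \ref{l:stab} with $\eta=1$.
\end{proof}

Now let $\B(x,t,\theta)$ be a profile of viscosity tensors and let $\kk\in\Z^3\setminus\{0\}$. For a symmetric matrix $X$ and a profile $f$ with $\av f=0$, the problem
\begin{equation}\label{eq:cell}
\de_\theta\big\{\big(\B(X+A\odot\kk)\big)\kk\big\}=f,\qquad\av A=0
\end{equation}
has a unique solution $A$, smooth in all variables. Indeed, the map $A\mapsto(\B(A\odot\kk))\kk$ is positive definite, so one integrates once and fixes the constant by $\av A=0$. The \emph{laminate} of $\B$ in the direction $\kk$ is the tensor $\B^*X=\av{\B(X+A\odot\kk)}$, where $A$ solves \eqref{eq:cell} with $f=0$. It is a viscosity tensor, and
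\begin{equation}\label{eq:min}
X:\B^*X=\min_{\av A=0}\big\langle(X+A\odot\kk):\B(X+A\odot\kk)\big\rangle .
\end{equation}
If $\B$ does not depend on $\theta$, then $\B^*=\B$.

\begin{lemma}\label{l:lam}
Let $(r_0,U_0)$ be a smooth solution of $({\rm NS}_{\B^*})$ on $Q_T$, and let $c>\max|\kk\cdot U_0|$. Assume that $\B$ does not depend on $\theta$ for $t$ near $0$. If $1/\eta$ is a large integer, the solution with the same data and the tensor $\B(x,t,(\kk\cdot x-ct)/\eta)$ is smooth on $Q_T$. It converges uniformly to $(r_0,U_0)$ as $\eta\to0$.
\end{lemma}

\begin{proof}
In this proof $[\,\cdot\,]$ denotes evaluation at $\theta=(\kk\cdot x-ct)/\eta$, and the estimates $O(\eta^j)$ also hold for all derivatives $Z^\alpha$. We consider finite sums
\[
(r,U)=(r_0,U_0)+\sum_{l\ge1}\eta^l[(r_l,U_l)].
\]
Such a sum has \emph{order} $j$ if its two residuals have the form
\[
\eta^j[g]+O(\eta^{j+1}),\qquad\eta^{j-1}[f]+\eta^j[f']+O(\eta^{j+1}),\qquad\text{with }\av f=0 .
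\]
The pair $(r_0,U_0)$ has order $0$, with $g=0$, $f=-\de_\theta(\B DU_0)\kk$ and $f'=\div_x((\B^*-\B)DU_0)$.

To pass from order $j$ to order $j+1$, we add $\eta^j(\bar\varrho,\bar w)+\eta^{j+1}[(\tilde\varrho,\tilde w)]$. Here $(\bar\varrho,\bar w)$ does not depend on $\theta$, and it will be zero when $j=0$. Put $\Theta=\B(D\bar w+\de_\theta\tilde w\odot\kk)$. Up to $O(\eta^{j+1})$, the residuals change by
\begin{gather*}
\eta^j\Big[\de_t\bar\varrho+\div(\bar\varrho U_0+r_0\bar w)+\de_\theta\big((\kk\cdot U_0-c)\tilde\varrho+\kk\cdot(r_0\tilde w+\bar\varrho U_1+r_1\bar w)\big)\Big],\\
-\eta^{j-1}[\de_\theta\Theta\kk]+\eta^j\big[\mathcal L(\bar\varrho,\bar w)-\div_x\Theta+\de_\theta\Xi\big].
\end{gather*}
In the second line $\mathcal L$ is the linearization of $r(\de_tU+U\cdot\nabla U)+\nabla p(r)$ at $(r_0,U_0)$, and $\Xi$ is a profile. The remaining terms of order $\eta^j$ do have the form $\de_\theta\Xi$: the viscous one is a $\theta$-derivative, and each of the others is a $\theta$-derivative times a factor independent of $\theta$.

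We let $\de_\theta\tilde w$ be the solution of \eqref{eq:cell} with $X=D\bar w$. This cancels the term $\eta^{j-1}[f]$. It also gives $\av\Theta=\B^*D\bar w+\Theta_f$, where $\Theta_f$ depends only on $f$. We then determine $(\bar\varrho,\bar w)$ from the linear system
\[
\de_t\bar\varrho+\div(\bar\varrho U_0+r_0\bar w)=-\av g,\qquad\mathcal L(\bar\varrho,\bar w)-\div(\B^*D\bar w)=\div\Theta_f-\av{f'}
\]
with zero data. For $j=0$ we have $\Theta_f=(\B^*-\av\B)DU_0$, so the sources vanish and $(\bar\varrho,\bar w)=0$, as announced. Finally, since $\kk\cdot U_0-c\ne0$, we can choose $\tilde\varrho$ to cancel the oscillating part of the first residual at order $\eta^j$. The new sum has order $j+1$. By induction, taking $\av{\tilde w}=0$ and $\av{\tilde\varrho}=0$, all the corrections vanish near $t=0$.

A sum of order $4$ has residuals $O(\eta^3)$, and it satisfies the other hypotheses of Lemma \ref{l:stab} with $L$ independent of $\eta$. That lemma concludes the proof.
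\end{proof}

\subsection{Fibres}

Let $\xi$ be a unit vector with rational direction, and let $\kk,\kk'\in\Z^3$ be a basis of $\xi^\perp$. Fix a smooth periodic function $\beta(\theta)\ge0$ with $\av\beta=1$ which vanishes on an interval. For $\nu_0>0$ and $a\ge0$ consider
\[
\big(\nu_0+a\beta(\theta)\beta(\theta')\big)\A .
\]
Take its laminate in $\theta'$ in the direction $\kk'$, and then the laminate of the result in $\theta$ in the direction $\kk$. We call the outcome $\F_\xi(a)$. Put
\[
E_*=\min\{Y:\A Y\ ;\ \xi\cdot Y\xi=1\}.
\]
This number is positive, and by isotropy it does not depend on $\xi$.

\begin{lemma}\label{l:fibre}
We have $|\F_\xi(a)X-aE_*(\xi\cdot X\xi)\,\xi\otimes\xi|\le C_\xi\nu_0|X|$, where $C_\xi$ does not depend on $a$ and $\nu_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:min}, $X:\F_\xi(a)X$ is the minimum of the mean of $(\nu_0+a\beta\beta)\,Y:\A Y$ over all fields
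\[
Y=X+A(\theta)\odot\kk+A'(\theta,\theta')\odot\kk',
\]
where $A$ has zero mean in $\theta$ and $A'$ has zero mean in $\theta'$. All these fields satisfy $\xi\cdot Y\xi=\xi\cdot X\xi$. So the minimum is at least $aE_*(\xi\cdot X\xi)^2$.

For the upper bound, let $Y_*$ minimize $Y:\A Y$ under the constraint $\xi\cdot Y\xi=\xi\cdot X\xi$. Then $Y_*-X=A_0\odot\kk+A_0'\odot\kk'$ for some vectors with $|A_0|+|A_0'|\le C_\xi|X|$. Take $A=A_0h(\theta)$ and $A'=A_0'h(\theta')$, where $h$ has zero mean and equals $1$ on the support of $\beta$. Then $Y=Y_*$ wherever $\beta(\theta)\beta(\theta')\ne0$. So the minimum is at most $aE_*(\xi\cdot X\xi)^2+C_\xi\nu_0|X|^2$. These bounds for the quadratic form imply the claim.
\end{proof}

The next lemma shows that, near a pure shear, fibres generate every dissipative stress.

\begin{lemma}\label{l:alg}
There are $c_0>0$ and a neighbourhood $\mathcal N$ of the set of pure shears of norm one such that, whenever $D/|D|\in\mathcal N$ and $X$ is symmetric,
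\[
\max_{|\xi|=1}\,(\xi\cdot D\xi)(\xi\cdot X\xi)\ge c_0\big(D:X+|D||X|\big).
\]
\end{lemma}

\begin{proof}
Otherwise there are symmetric matrices $D_n\to D$ and $X_n\to X$ of norm one, with $D$ a pure shear, such that
\begin{equation}\label{eq:contr}
\max_{|\xi|=1}\,(\xi\cdot D_n\xi)(\xi\cdot X_n\xi)<\frac{1+D_n:X_n}n=\frac{t_n^2}{2n},\qquad t_n=|X_n+D_n| .
\end{equation}
For large $n$ the matrix $D_n$ is indefinite, so the left side is nonnegative and $t_n>0$.

In suitable coordinates $\xi\cdot D\xi=\sqrt2\,\xi_1\xi_2$. A quadratic form which vanishes on both planes $\{\xi_1=0\}$ and $\{\xi_2=0\}$ is a multiple of this one. By \eqref{eq:contr}, $\xi_1\xi_2\,(\xi\cdot X\xi)\le0$ for all $\xi$. Thus $\xi\cdot X\xi$ vanishes on both planes, $X=-D$, and $t_n\to0$.

Along a subsequence, $(X_n+D_n)/t_n\to Y$ with $|Y|=1$ and $Y:D=\lim t_n/2=0$. So $Y$ is not a multiple of $D$. Hence there is a unit vector $\xi$, lying in exactly one of the two planes, with $y:=\xi\cdot Y\xi\ne0$. This $\xi$ is a regular zero of $\xi\cdot D\xi$ on the sphere. We can therefore find unit vectors $\xi_n\to\xi$ with $\xi_n\cdot D_n\xi_n=t_ny/2$. Then $\xi_n\cdot X_n\xi_n=t_n(y/2+o(1))$, which contradicts \eqref{eq:contr}.
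\end{proof}

\begin{proposition}\label{p:NS}
There is $C_1=C_1(\mu,\zeta)$ with the following property. Let $(r,U,\Sigma)$ be a flow such that, on $Q_T$,
\[
\Sigma:DU>0,\qquad|\Sigma|^2\le\delta\,\Sigma:DU,\qquad DU/|DU|\in\mathcal N .
\]
For every $\kappa>0$ there is a smooth function $\nu$ with $0<\nu\le C_1\delta$ such that the solution $(\rho,v)$ of \eqref{eq:NS} with data $(r,U)(\cdot,0)$ is smooth on $Q_T$ and $|\rho-r|+|v-U|\le\kappa$.
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition of the stress.} Write $D=DU$ and $M=\delta/c_0$. We claim that, at each point of $Q_T$, $\Sigma$ lies in the interior of the convex hull of
\begin{equation}\label{eq:vertices}
\{0\}\cup\{M(\xi\cdot D\xi)\,\xi\otimes\xi\ ;\ |\xi|=1\}.
\end{equation}
It is enough to find, for each $X\ne0$, a point of \eqref{eq:vertices} whose product with $X$ exceeds $\Sigma:X$. If $X$ is a negative multiple of $D$, the point $0$ will do. Otherwise $D:X+|D||X|>0$. The hypothesis says that $|\Sigma-\delta D/2|\le\delta|D|/2$, so by Lemma \ref{l:alg}
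\[
\Sigma:X\le\frac\delta2\big(D:X+|D||X|\big)<M\max_{|\xi|=1}\,(\xi\cdot D\xi)(\xi\cdot X\xi).
\]
This proves the claim. It is stable under small perturbations. By compactness of $Q_T$, it therefore remains true, with a uniform margin, when $\xi$ is restricted to a suitable finite set of rational directions $\xi_1,\dots,\xi_J$.

Fix $\psi\in C^\infty_c(0,1)$ with $\psi\ge0$ and $\int\psi=1$, and put
\[
\bar\F_0=\nu_0\A,\qquad\bar\F_i=\int_0^1\F_{\xi_i}\big(M\psi(\vartheta)/E_*\big)\,\d\vartheta\quad(1\le i\le J).
\]
By Lemma \ref{l:fibre} we can fix $\nu_0\in(0,\delta]$ so small that $\Sigma$ is everywhere interior to the convex hull of $\bar\F_0D,\dots,\bar\F_JD$. Then there are smooth functions $\ell_i>0$ on $Q_T$ with
\begin{equation}\label{eq:weights}
\sum_{i=0}^J\ell_i=1,\qquad\sum_{i=0}^J\ell_i\,\bar\F_iD=\Sigma .
\end{equation}
Indeed, positive weights exist at each point. They extend smoothly to a neighbourhood, because the linear system \eqref{eq:weights} has full rank, and a partition of unity glues these local choices.

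\emph{Step 2: the viscosity.} For $\vartheta\in[0,1]$ and $1\le i\le J$ put
\[
\psi_i(x,t,\vartheta)=\frac M{E_*}\,\psi\Big(\frac{\vartheta-\ell_0-\dots-\ell_{i-1}}{\ell_i}\Big),
\]
and extend periodically in $\vartheta$. These functions are smooth, have disjoint supports, and vanish for $\vartheta$ near $0$. Define
\begin{equation}\label{eq:nu}
\nu=\nu_0+\sum_{i=1}^J\psi_i(x,t,\vartheta)\,\beta(\theta_{2i-1})\beta(\theta_{2i}).
\end{equation}
Then $0<\nu\le C_1\delta$. Let $\kk_{2i-1},\kk_{2i}$ be the basis of $\xi_i^\perp$ used to define $\F_{\xi_i}$. Put $\B_{2J}=\nu\A$, and let $\B_{j-1}$ be the laminate of $\B_j$ in the variable $\theta_j$ and the direction $\kk_j$. The tensor $\B_0(x,t,\vartheta)$ equals $\F_{\xi_i}(\psi_i)$ on the $i$-th interval of $\vartheta$, and it equals $\nu_0\A$ on $[0,\ell_0]$. Its mean in $\vartheta$ is $\bar\B=\sum\ell_i\bar\F_i$. By \eqref{eq:weights}, $\bar\B DU=\Sigma$, so $(r,U)$ solves $({\rm NS}_{\bar\B})$.

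\emph{Step 3: the scales.} By Lemma \ref{l:time} we fix $\tau$ and obtain a smooth solution for $\B_0$ with $\vartheta=t/\tau$. Then, for $j=1,\dots,2J$ in turn, Lemma \ref{l:lam} provides $c_j$, $\eta_j$ and a smooth solution for $\B_j$ with $\theta_j=(\kk_j\cdot x-c_jt)/\eta_j$. The lemma applies because all these tensors equal $\nu_0\A$ for $t$ near $0$. Each step keeps the initial data, and can be made to change the solution by at most $\kappa/(2J+1)$. The last solution solves \eqref{eq:NS} with the viscosity \eqref{eq:nu}.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:data}}\label{s:proof}

We begin with Theorem \ref{t:data}, and we may assume that $\mathcal A_K$ is not empty. Let $(\rho^i,v^i)$, $i\ge1$, be a sequence which is dense in $\mathcal A_K$ in the norm of $L^1(Q_T)$.

For each $n$, apply Proposition \ref{p:moll} to the first $n$ of these solutions with $\Lambda=n$ and $\kappa=1/n$. Next apply Proposition \ref{p:diss}, requiring that $DV/|DV|\in\mathcal N$. Finally apply Proposition \ref{p:NS} with $\delta=C/n$ and $\kappa=1/(4Kn)$. For $i\le n$ we obtain viscosities $\nu^i_n$ and smooth solutions $(\rho^i_n,v^i_n)$ of \eqref{eq:NS}. Their initial data $(\rho^0_n,v^0_n)$ do not depend on $i$. By \eqref{eq:sub}, \eqref{eq:close} and \eqref{eq:diss},
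\begin{gather*}
0<\nu^i_n\le C/n,\qquad C^{-1}\le\rho^i_n\le C,\qquad|v^i_n|\le C,\\
\|(\rho^i_n-\rho^i,v^i_n-v^i)\|_{L^1(Q_T)}+\|(\rho^0_n-\rho^0,v^0_n-v^0)\|_{L^1(\T)}\le Cn^{-1/2},
\end{gather*}
with $C$ independent of $i$ and $n$. Given any $(\rho,v)\in\mathcal A_K$, choose $i(n)\le n$ so that $(\rho^{i(n)},v^{i(n)})\to(\rho,v)$ in $L^1(Q_T)$. The solutions with indices $(i(n),n)$ satisfy all the requirements of Definition \ref{d:vv}. This proves Theorem \ref{t:data}.

Every admissible solution in Theorem \ref{t:main} belongs to some $\mathcal A_K$, so it is a vanishing viscosity limit. For the other implication, let $(\rho_n,v_n)$ be as in Definition \ref{d:vv} and put $S_n=\nu_n\A Dv_n$. Integrating \eqref{eq:energy}, we see that $\int_{Q_T}S_n:Dv_n$ is bounded. Hence
\[
\|S_n\|^2_{L^2(Q_T)}\le C\|\nu_n\|_{L^\infty}\int_{Q_T}S_n:Dv_n\longrightarrow0 .
\]
Since $v_n$ is bounded, $S_nv_n$ also tends to zero in $L^2(Q_T)$. We may thus pass to the limit in the weak forms of \eqref{eq:NS} and \eqref{eq:energy}. As $S_n:Dv_n\ge0$, the limit is an admissible weak solution. Theorem \ref{t:main} is proved.

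\section{Concluding remarks}\label{s:rem}

The last argument also shows that the viscous dissipation $\nu_n\A Dv_n:Dv_n$ converges in the sense of distributions to $-\de_tE-\div F$. So the entropy production of every admissible solution in Theorem \ref{t:main}, however irregular, is the limit of an actual viscous dissipation.

Theorem \ref{t:main} restricts the arguments by which one can hope to prove that viscosity selects a solution. Positivity, isotropy and uniform smallness of the viscosity imply nothing beyond \eqref{eq:entropy}, even for smooth, uniformly bounded solutions with strongly convergent data. A selection theorem must therefore use some homogeneity of the viscosity, or some further information on the approximating data.

In our construction the ratio $\max\nu_n/\min\nu_n$ is not bounded as $n\to\infty$. We do not know whether Theorem \ref{t:main} holds with a bounded ratio, and in particular with constant viscosity. We also use the third dimension, both for the rotating wave in Proposition \ref{p:diss} and for the fibres. Our approximations of a two-dimensional solution are thus three-dimensional flows.

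\end{document}
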